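\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the asymptotic formula for the partition function
of reversible coagulation-fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Mathematics Subject Classification: 60F05, 60C05, 05A16, 82C22.

\noindent Keywords and phrases: coagulation-fragmentation process, local limit
theorem, Khintchine's method.

\begin{abstract}
Freiman and Granovsky obtained the asymptotics of the partition function of a
reversible coagulation-fragmentation process from a local limit theorem for
weighted sums of Poisson variables. We give a short, self-contained proof of
that theorem, based on one truncation and the formula for a sum of cosines.
It applies whenever the parameters $a_j$ lie between positive multiples of
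$j^{p_1-1}$ and $j^{p_2-1}$, with $0<p_1\le p_2$. The earlier restriction
$p_1>2p_2/3$ is not needed.
\end{abstract}

\section{Introduction and summary}

Let $a_1,a_2,\ldots$ be positive numbers. Write $\Omega_n$ for the set of
partitions of $n$, viewed as vectors $(n_1,\ldots,n_n)$ of nonnegative integers
with $\sum_j jn_j=n$, and put
\begin{equation}\label{c}
c_0=1,\qquad
c_n=\sum_{(n_1,\ldots,n_n)\in\Omega_n}\ \prod_{j=1}^n\frac{a_j^{n_j}}{n_j!}.
\end{equation}
Equivalently, $\sum_n c_nx^n=\exp(\sum_j a_jx^j)$. The number $c_n$ normalizes
the equilibrium measure of a system of $n$ particles in which groups of sizes
$i$ and $j$ merge, and a group of size $i+j$ splits, at rates with ratio
$a_{i+j}/(a_ia_j)$; see \cite{DGG}. The same measures describe the component
counts of permutations and other labelled combinatorial structures \cite{AT}.

Durrett, Granovsky and Gueron \cite{DGG} conjectured that $c_n/c_{n+1}$ has a
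positive limit whenever $a_n/a_{n+1}$ does. Bell and Burris
\cite[Corollary 4.3]{BB} proved this. Our subject is the finer question of the
asymptotics of $c_n$ itself, under the assumption
\begin{equation}\label{H}
\gamma_1j^{p_1-1}\le a_j\le\gamma_2j^{p_2-1},\qquad j\ge1,
\end{equation}
where $\gamma_1,\gamma_2>0$ and $0<p_1\le p_2$ are constants. Since all $a_j$
are positive, it makes no difference if (\ref{H}) is required only for large $j$.

Freiman and Granovsky \cite{FG} reduced this question to a local limit theorem.
They proved it for $p_1=p_2$ (their Theorem~1), and then for $p_1>2p_2/3$ and
$a_j/a_{j+1}\to1$ (their Corollaries 1 and~2). We prove the local limit theorem
under (\ref{H}) alone, so that Theorem~\ref{main} below contains all three
statements. Section~2 sets up the probability model, Section~3 proves the
theorem, and Section~4 deduces the formula for $c_n$ and the limit
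$c_n/c_{n+1}\to1$. No result of the cited works is used in the proofs.

\section{The method and its history}

For $n\ge1$, let $\sigma=\sigma_n$ be the real solution of
\begin{equation}\label{saddle}
\sum_{j=1}^n ja_je^{-\sigma j}=n .
\end{equation}
It exists and is unique, because the left side decreases continuously and
strictly from $\infty$ to $0$. Let $Z_1,\ldots,Z_n$ be independent Poisson
variables with means $\lambda_j=a_je^{-\sigma j}$, and set
\[
Y=\sum_{j=1}^n jZ_j,\qquad
B^2=B_n^2=\operatorname{Var}Y=\sum_{j=1}^n j^2\lambda_j .
\]
By (\ref{saddle}), $EY=n$ and $n\le B^2\le n^2$.

\begin{lemma}\label{rep}
For $0\le k\le n$,
\[
c_k=\exp\Big(k\sigma+\sum_{j=1}^n\lambda_j\Big)\Pr(Y=k).
\]
\end{lemma}

\begin{proof}
Sum $\prod_{j\le n}e^{-\lambda_j}\lambda_j^{n_j}/n_j!$ over all vectors with
$\sum_j jn_j=k$. For each of them
$\prod_j\lambda_j^{n_j}=e^{-k\sigma}\prod_j a_j^{n_j}$.
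\end{proof}

This is the model of \cite{FG}, and representations of this kind are due to
Khintchine \cite{Kh}. The difficulty is to show that
$\Pr(Y=n)\sim(2\pi B^2)^{-1/2}$.

The proof in \cite{FG} first finds the asymptotics of the sums
$\sum_j j^ke^{-\sigma j}$, and from them the orders of $\sigma$, $B^2$ and the
third cumulant $\rho_3=\sum_j j^3\lambda_j$. It needs $\rho_3/B^3\to0$, and
bounding the numerator and denominator separately produces the condition
$p_1>2p_2/3$. To bound the characteristic function away from the origin, it
locates the indices $j$ for which $\alpha j$ is far from an integer and compares
a double sum with a double integral. Granovsky and Stark \cite{GS} carried this
scheme over to multisets and selections.

Panagiotou and Ramzews \cite{PR} recast the argument as a verification of
admissibility in the sense of Hayman \cite{Ha}, followed by an application of
Hayman's theorem. They need no assumption on $a_j/a_{j+1}$, but they retain
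$p_1>2p_2/3$. Related admissibility criteria for exponentials of power series
were developed by Cant\'on, Fern\'andez, Fern\'andez and Maci\'a \cite{CFFM}.
DeSalvo and Menz \cite{DM} have a general local limit theorem for sums
$\sum_j jZ_j$. It requires many $Z_j$ with variance bounded away from zero, which
here excludes the case $a_j\to0$.

We compare $\rho_3$ with $B^2$ directly. Indices beyond a cutoff $L$ of order
$\sigma^{-1}\log n$ contribute a bounded amount to $\rho_3$, so
$\rho_3\le2LB^2$, whatever the size of $B$. This gives a Gaussian majorant for
the characteristic function on the whole interval $|t|\le1/L$. Outside that
interval it suffices to keep the indices $j\le1/\sigma$ and replace their weights
by a common lower bound, which leaves an unweighted sum of cosines. Thus no
weighted sum is evaluated asymptotically, the orders of $B$ and $\rho_3$ are
never determined, and the case $p_1<p_2$ needs no separate treatment.

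The individual tools are classical. The cutoff has the order of the largest
group in the regularly varying case \cite{EL,PR}. A Gaussian majorant for $|t|$
up to a multiple of $B^2/\rho_3$ is standard in the theory of sums of independent
variables \cite[Chapters V and VII]{Pe}. B\'aez-Duarte \cite{BD} used $L^1$
convergence of characteristic functions to obtain coefficient asymptotics.

\section{Proof of the local limit theorem}

Assume (\ref{H}), and put $q=\min(p_1,1)$ and $p=p_2$, so that
$\gamma_1j^{q-1}\le a_j\le\gamma_2j^{p-1}$. Throughout this section $n$ is
sufficiently large. Then $\sigma>0$, since otherwise (\ref{saddle}) would give
$n\ge\gamma_1\sum_{j\le n}j^q\ge\gamma_1n^{q+1}/(q+1)$. Define
\[
m=\min\big(n,\lfloor1/\sigma\rfloor\big),\qquad L=(p+3)(m+1)\log n .
\]

We begin with the consequences of the upper bound on $a_j$.

\begin{lemma}\label{cut}
We have $\ \sum_{j=1}^n j^3\lambda_j\le2LB^2\ $ and $\ m\ge n^{1/(p+2)}$.
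\end{lemma}

\begin{proof}
If $L<j\le n$, then $m<n$, so $\sigma(m+1)>1$ and $e^{-\sigma j}\le n^{-p-3}$.
Hence $j^3\lambda_j\le\gamma_2/n$ for each such $j$, and there are at most $n$ of
them. Splitting the following sums at $L$, we get
\[
\sum_{j=1}^n j^3\lambda_j\le LB^2+\gamma_2,\qquad
n=\sum_{j=1}^n j\lambda_j\le\gamma_2L^{p+1}+\gamma_2 .
\]
The first inequality proves the first claim, as $LB^2\ge n\ge\gamma_2$. The
second shows that $m+1$ is at least a positive constant times
$n^{1/(p+1)}/\log n$, which proves the second claim.
\end{proof}

By (\ref{saddle}), the characteristic function of $Y-n$ is
\[
\varphi(t)=\exp\Big(\sum_{j=1}^n\lambda_j\big(e^{ijt}-1-ijt\big)\Big).
\]
Since $|e^{ix}-1-ix+x^2/2|\le|x|^3/6$ for real $x$, Lemma~\ref{cut} gives, for all
real $t$,
\begin{equation}\label{taylor}
\varphi(t)=\exp\big(-\tfrac12B^2t^2+r(t)\big),\qquad
|r(t)|\le\tfrac13LB^2|t|^3 .
\end{equation}
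We shall use this for $|t|\le1/L$. The lower bound on $a_j$ takes care of the
remaining values of $t$.

\begin{lemma}\label{decay}
Let $\delta=q/(p+3)$. Then $|\varphi(t)|\le\exp(-n^\delta)$ for
$1/L\le|t|\le\pi$.
\end{lemma}

\begin{proof}
For $j\le m$ we have $\sigma j\le1$ and $j^{q-1}\ge m^{q-1}$. Therefore
\[
-\log|\varphi(t)|=\sum_{j=1}^n\lambda_j(1-\cos jt)
\ge\frac{\gamma_1}{e}\,m^{q-1}D(t),\qquad
D(t):=\sum_{j=1}^m(1-\cos jt).
\]
For $|x|\le\pi$ we have $|\sin(x/2)|\ge|x|/\pi$, that is,
$1-\cos x\ge2x^2/\pi^2$. Thus
\begin{align*}
D(t)&\ge\frac{2t^2}{\pi^2}\sum_{j=1}^m j^2\ge\frac{m^3}{15L^2}
&&\text{if }\ \frac1L\le|t|\le\frac\pi m,\\
D(t)&=m+\frac12-\frac{\sin((m+\frac12)t)}{2\sin(t/2)}
\ge m-\frac{\pi}{2|t|}\ge\frac m2
&&\text{if }\ \frac\pi m\le|t|\le\pi .
\end{align*}
As $L\le2(p+3)m\log n$, in both cases
$-\log|\varphi(t)|\ge\gamma m^q/\log^2n$, with $\gamma>0$ independent of $n$ and
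$t$. This exceeds $n^\delta$, because $m^q\ge n^{q/(p+2)}$ by Lemma~\ref{cut}.
\end{proof}

Fourier inversion now completes the argument.

\begin{theorem}\label{main}
Let the $a_j$ satisfy {\rm(\ref{H})} with any $0<p_1\le p_2$. Then, as
$n\to\infty$, uniformly in $h\in\mathbb Z$,
\[
\sqrt{2\pi B_n^2}\;\Pr(Y=n+h)=e^{-h^2/(2B_n^2)}+o(1).
\]
In particular, $\Pr(Y=n+h)\sim(2\pi B_n^2)^{-1/2}$ for every fixed integer $h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{decay} and $1-\cos x\le x^2/2$,
\[
n^\delta\le-\log|\varphi(1/L)|\le\frac{B^2}{2L^2},
\]
so $B/L\to\infty$. The inversion formula, with $t=u/B$, reads
\[
2\pi B\,\Pr(Y=n+h)=\int_{-\pi B}^{\pi B}\varphi(u/B)\,e^{-iuh/B}\,du .
\]
By Lemma~\ref{decay} and $B\le n$, the range $|u|>B/L$ contributes at most
$2\pi n\exp(-n^\delta)=o(1)$ in absolute value.

Let $f_n(u)=\varphi(u/B)$ for $|u|\le B/L$, and $f_n(u)=0$ otherwise. By
(\ref{taylor}), $|r(u/B)|\le L|u|^3/(3B)$. This bound tends to $0$ for fixed $u$,
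and it is at most $u^2/3$ for $|u|\le B/L$. Hence
\[
f_n(u)\to e^{-u^2/2}\quad\text{and}\quad|f_n(u)|\le e^{-u^2/6}
\qquad\text{for all real }u .
\]
By dominated convergence, $\int_{\mathbb R}|f_n(u)-e^{-u^2/2}|\,du\to0$. So,
uniformly in $h$,
\[
2\pi B\,\Pr(Y=n+h)=\int_{\mathbb R}e^{-u^2/2-iuh/B}\,du+o(1)
=\sqrt{2\pi}\,e^{-h^2/(2B^2)}+o(1).
\]
The last statement of the theorem follows from $B^2\ge n$.
\end{proof}

\section{The asymptotic formula for $c_n$}

\begin{corollary}\label{cor}
Under {\rm(\ref{H})}, as $n\to\infty$,
\[
c_n\sim\frac1{\sqrt{2\pi B_n^2}}
\exp\Big(n\sigma_n+\sum_{j=1}^n a_je^{-j\sigma_n}\Big)
\qquad\text{and}\qquad\frac{c_{n-1}}{c_n}\to1 .
\]
\end{corollary}

\begin{proof}
Lemma~\ref{rep} with $k=n$ and Theorem~\ref{main} give the formula. Using also
$k=n-1$ in the same model, we obtain
\[
\frac{c_{n-1}}{c_n}=e^{-\sigma_n}\,\frac{\Pr(Y=n-1)}{\Pr(Y=n)}\to1,
\]
since $0<\sigma_n\le1/m\to0$ by Lemma~\ref{cut}.
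\end{proof}

Neighbouring coefficients are also compared at a single value of $\sigma$ in
\cite{FG,PR}. Stepping down from $n$, as in \cite{PR}, avoids the additional term
$a_{n+1}/c_n$ that has to be estimated in \cite{FG}.

If (\ref{H}) holds for $R^ja_j$ in place of $a_j$, with $R>0$, then
Theorem~\ref{main} and the formula for $c_n$ remain valid, and
$c_{n-1}/c_n\to R$. Indeed, replacing $a_j$ by $R^ja_j$ multiplies $c_n$ by
$R^n$, adds $\log R$ to $\sigma_n$, and leaves the $\lambda_j$ unchanged.

\medskip\noindent{\bf Example.} Let $a_j=1$ for odd $j$ and $a_j=j^s$ for even
$j$, where $s\ge0$. The best exponents in (\ref{H}) are $p_1=1$ and $p_2=s+1$, so
the condition $p_1>2p_2/3$ allows only $s<1/2$. Theorem~\ref{main} and
Corollary~\ref{cor} apply for every $s\ge0$.

\medskip\noindent{\bf Concluding remark.} The assumption $p_1>0$ cannot be
weakened to $p_1\ge0$. For $a_j=1/j$, where Freiman and Granovsky noted that
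Lyapunov's condition fails, we have $c_n=1$, $\sigma_n=0$ and $B_n^2=n(n+1)/2$.
Lemma~\ref{rep} gives $\Pr(Y=n)=\exp(-\sum_{j\le n}1/j)$. With $C$ denoting
Euler's constant, it follows that
\[
\sqrt{2\pi B_n^2}\;\Pr(Y=n)\to\sqrt\pi\,e^{-C}=0.995\ldots\ne1 .
\]

\end{document}
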